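\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bW}{{\bf W}}

\begin{document}

\title{Static and Retarded Correlations of the Surface Charge Density
on an Interface of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider equilibrium correlations of the charge density on a smooth closed
interface of arbitrary shape between two media with different dielectric
functions. The classical static correlation function is obtained exactly in
terms of two Dirichlet-to-Neumann operators and is expanded to second order in
the curvature. The first correction involves only the difference of the
principal curvatures. It vanishes on a sphere, which corrects an earlier
expansion. The exact formula is then extended to quantum media coupled to
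radiation. For damped media and an interface of large size $L$, the smeared
correlation function tends to a function of $ct/L$ which is independent of
$\hbar$ and of the dispersion. It has the classical static form for $t\ll L/c$,
even at distances comparable with $L$. For a sphere we give it explicitly, which
answers a question of \v{S}amaj.
\end{abstract}

\section{A short review}

Two non-magnetic media with local dielectric functions $\epsilon_1(\omega)$ and
$\epsilon_2(\omega)$ are in contact and in equilibrium at a finite inverse
temperature $\beta$. Medium 2 fills a bounded domain $\Omega_2$ with a smooth
connected boundary $\Gamma$, and medium 1 fills the exterior $\Omega_1$. The unit
normal ${\bf n}$ points into medium 1. We use Gauss units and write $\epsilon$
for the function equal to $\epsilon_j$ in $\Omega_j$. Unless a frequency is
specified, $\epsilon_j$ is the static value, which is infinite for a conductor.
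At most one of the media is a conductor.

A fluctuating charge is carried by a microscopically thin layer around $\Gamma$.
Its density per unit area, $\sigma$, equals the jump of the normal electric
field divided by $4\pi$. We are interested in the truncated average
\begin{equation}
S(t;\bR,\bR')=\tfrac12\langle\sigma(t,\bR)\sigma(0,\bR')
+\sigma(0,\bR')\sigma(t,\bR)\rangle^{\rm T}
\end{equation}
for two points of $\Gamma$ at a macroscopic distance $R=|\bR-\bR'|$.

For a plane interface, $\beta S$ decays like $1/R^3$, and the prefactor is known
in the following regimes.
\begin{itemize}
\item For \emph{classical} media at $t=0$, the prefactor is
\begin{equation}\label{h}
h=-\frac{1}{8\pi^2}\left(\frac1{\epsilon_1}+\frac1{\epsilon_2}
-\frac4{\epsilon_1+\epsilon_2}\right)
=-\frac{(\epsilon_1-\epsilon_2)^2}{8\pi^2\epsilon_1\epsilon_2(\epsilon_1+\epsilon_2)} .
\end{equation}
It was found for a conductor in vacuum in \cite{J82} and for general media in
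\cite{SJ,JS}.
\item For the \emph{quantum non-retarded} jellium in vacuum, with plasma
frequency $\omega_p$ and $\omega_s=\omega_p/\sqrt2$, one has \cite{JLM}
\begin{equation}\label{jlm}
\beta S\sim-\frac{2C_t(\omega_s)-C_t(\omega_p)}{8\pi^2R^3},\qquad
C_t(\omega)=\frac{\beta\hbar\omega}{2}\coth\frac{\beta\hbar\omega}{2}\,\cos\omega t .
\end{equation}
\item For \emph{quantum retarded} media, the classical static prefactor
reappears \cite{SJ,JS}:
\begin{equation}\label{flatret}
\beta S\sim h/R^3\qquad\mbox{for every fixed $t$.}
\end{equation}
\end{itemize}

Less is known about curved interfaces. For a classical conductor of any shape,
the static correlation was reduced to an electrostatic Green function by Choquard
et al.\ \cite{CPRV} and by Jancovici \cite{J95}; see \cite{BF} for a recent
account. For two general media, the only curved case we know of is the sphere of
radius $a$, whose classical static correlation was computed by \v{S}amaj
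\cite{S12}. That paper gives a large-radius expansion with a first correction of
order $1/(aR^2)$. It leaves open the extension of (\ref{flatret}) to the sphere,
in particular for $R\sim a$.

We treat an arbitrary $\Gamma$ in the same macroscopic framework as
\cite{SJ,JS,S12}, namely linear response and fluctuational electrodynamics with
local dielectric functions. Section 2 gives the exact classical static result
(\ref{static}) and shows that the $1/(aR^2)$ term on the sphere is in fact
absent. Section 3 gives the curvature expansion (\ref{main}) for a general
surface. In section 4 we derive the exact quantum formula (\ref{quantum}) and the
curvature correction to (\ref{jlm}). Section 5 extends (\ref{flatret}) to every
shape in the form (\ref{limit}). Throughout, the contrast between the media is
described by
\begin{equation}
\gamma=\frac1{\epsilon_1}-\frac1{\epsilon_2},\qquad
\delta=\frac{\epsilon_1-\epsilon_2}{\epsilon_1+\epsilon_2}.
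\end{equation}

\section{Classical static result for an interface of arbitrary shape}

Let $\rho$ be the microscopic charge density, and put $\rho[F]=\int\rho F$ for a
real, smooth, compactly supported function $F$. Denote by $f$ the restriction of
$F$ to $\Gamma$. If $F$ is concentrated near $\Gamma$, then $\rho[F]$ is the
surface charge smeared with the weight $f$. We compute the covariance of two such
quantities, with functions $F$ and $\tilde F$.

We write $(f,\tilde f)=\oint_\Gamma f\tilde f$. Given $f$, let $v_j$ be its
harmonic extension to $\Omega_j$, with $v_1\to0$ at infinity. The
Dirichlet-to-Neumann operators are
\begin{equation}
\Lambda_1f=-\partial_nv_1,\qquad\Lambda_2f=\partial_nv_2 .
\end{equation}
They are symmetric and $(f,\Lambda_jf)=\int_{\Omega_j}|\nabla v_j|^2$. Hence
$\Lambda_1$ is positive definite, while $\Lambda_2$ is non-negative and
annihilates only the constants. For finite $\epsilon_j$, the operator
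$M=\epsilon_1\Lambda_1+\epsilon_2\Lambda_2$ is invertible. These operators also
govern the plasmons of a small particle \cite{GR}.

As in \cite{J95,S12}, we start from the linear response relation for the
microscopic potential,
\begin{equation}
\beta\langle\phi({\bf r})\phi({\bf r}')\rangle^{\rm T}
=\frac1{|{\bf r}-{\bf r}'|}-G({\bf r},{\bf r}'),
\end{equation}
where $G$ is the macroscopic potential of a unit charge in the presence of both
media. Since $\rho[F]=-(4\pi)^{-1}\int\phi\nabla^2F$, this gives
\begin{equation}\label{lr}
\beta\langle\rho[F]\rho[\tilde F]\rangle^{\rm T}
=\frac1{4\pi}\int\nabla F\cdot\nabla(\tilde F-u),\qquad
\nabla\cdot(\epsilon\nabla u)=\nabla^2\tilde F,
\end{equation}
with $u\to0$ at infinity.

Put $u=\tilde F/\epsilon_j+v_j$ in $\Omega_j$. The functions $v_j$ are harmonic.
The continuity of $u$ and of the normal component of
$\epsilon\nabla u-\nabla\tilde F$ requires that, on $\Gamma$,
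\begin{equation}\label{trans}
v_2-v_1=\gamma\tilde f,\qquad
\epsilon_1\Lambda_1v_1+\epsilon_2\Lambda_2v_2=0 .
\end{equation}
Thus $v_1=-\gamma\epsilon_2M^{-1}\Lambda_2\tilde f$, and
\begin{equation}\label{X}
\epsilon_2\Lambda_2v_2=-\epsilon_1\Lambda_1v_1=\gamma X\tilde f,\qquad
X\equiv\epsilon_1\epsilon_2\,\Lambda_1M^{-1}\Lambda_2 .
\end{equation}
By Green's formula, the contribution of $v_1$ and $v_2$ to
$\int\nabla F\cdot\nabla u$ is
$(f,\Lambda_1v_1+\Lambda_2v_2)=-\gamma^2(f,X\tilde f)$. Therefore
\begin{equation}\label{cov}
\beta\langle\rho[F]\rho[\tilde F]\rangle^{\rm T}
=\frac1{4\pi}\int\Big(1-\frac1\epsilon\Big)\nabla F\cdot\nabla\tilde F
+\frac{\gamma^2}{4\pi}(f,X\tilde f).
\end{equation}
The first term is the local bulk fluctuation, and it vanishes if $F$ and
$\tilde F$ have disjoint supports. The second term involves only the values on
$\Gamma$, so it does not depend on the depth over which the charge is collected.
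We conclude that, for $\bR\ne\bR'$,
\begin{equation}\label{static}
\beta S_{\rm cl}(0;\bR,\bR')
=\frac1{4\pi}\Big(\frac1{\epsilon_1}-\frac1{\epsilon_2}\Big)^2
\left[\epsilon_1\Lambda_1(\epsilon_1\Lambda_1+\epsilon_2\Lambda_2)^{-1}
\epsilon_2\Lambda_2\right](\bR,\bR'),
\end{equation}
where the kernel is taken with respect to the area element.

The operator $X=\epsilon_1\Lambda_1-\epsilon_1^2\Lambda_1M^{-1}\Lambda_1$ is
symmetric. It is the parallel sum \cite{AD} of $\epsilon_1\Lambda_1$ and
$\epsilon_2\Lambda_2$:
\begin{equation}\label{min}
(f,Xf)=\min_{f_1+f_2=f}
\left[\epsilon_1(f_1,\Lambda_1f_1)+\epsilon_2(f_2,\Lambda_2f_2)\right].
\end{equation}
The relation $X1=0$ expresses the conservation of the charge of the body.
Conductors are obtained from (\ref{min}) as monotone limits. If
$\epsilon_1\to\infty$, then $f_1$ is forced to vanish. If $\epsilon_2\to\infty$,
then $f_2$ is forced to be constant. The two limits are, respectively,
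\begin{equation}\label{cond}
Xf=\epsilon_2\Lambda_2f,\qquad
Xf=\epsilon_1\Big[\Lambda_1f-\frac{(\Lambda_11,f)}{(\Lambda_11,1)}\Lambda_11\Big].
\end{equation}
The second one describes an insulated conductor. Since the kernel of $\Lambda_j$
is proportional to a double normal derivative of the Dirichlet Green function,
these are the conductor cases covered by \cite{CPRV,J95}.

It is convenient to normalize (\ref{static}) as
\begin{equation}\label{T}
\beta S_{\rm cl}(0)=-2\pi h\,T,\qquad
T=\frac{\epsilon_1+\epsilon_2}{\epsilon_1\epsilon_2}X .
\end{equation}
On a sphere of radius $a$, the spherical harmonics of degree $l$ are
eigenfunctions of $\Lambda_1$ and $\Lambda_2$, with eigenvalues $(l+1)/a$ and
$l/a$. With $\alpha=(1+\delta)/2$,
\begin{equation}
aT_l=\frac{l(l+1)}{l+\alpha}=l+1-\alpha-\frac{\alpha(1-\alpha)}{l+\alpha}.
\end{equation}
Let $\theta$ be the angle between the two points. We use the Poisson kernel
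\begin{equation}
\Pi(x)=\sum_{l=0}^\infty(2l+1)P_l(\cos\theta)x^l
=\frac{1-x^2}{(1+x^2-2x\cos\theta)^{3/2}} .
\end{equation}
For $\theta\ne0$, the terms $l$, $1-\alpha$ and $1/(l+\alpha)$ are summed by
$\Pi'(1)=-2a^3/R^3$, by $\Pi(1)=0$, and by an integration over $x$. This yields
\begin{equation}\label{sphere}
\beta S_{\rm cl}(0)=\frac h{R^3}+\frac{h(1-\delta^2)}{8a^3}J,\qquad
J=\int_0^1\dd x\,x^{\alpha-1}\Pi(x).
\end{equation}
The integral $I$ in Eq.~(33) of \cite{S12} is
$\int_0^1\dd x\,x^{\alpha-1}(2x\partial_x+1)\Pi$. An integration by parts gives
$I=-\delta J$, so (\ref{sphere}) agrees with the exact formula (32) of that
paper.

The large-radius expansions, however, do not agree. With $y=1-x$ and
$\varepsilon=R^2/a^2$, the integrand of $J$ near $x=1$ is
$2y(y^2+\varepsilon)^{-3/2}[1+O(y)]$. Hence $J=2a/R+O(\ln(a/R))$, and
\begin{equation}\label{sphexp}
\beta S_{\rm cl}(0)=\frac h{R^3}\left[1+\frac{1-\delta^2}{4}\frac{R^2}{a^2}
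+O\Big(\frac{R^3}{a^3}\ln\frac aR\Big)\right].
\end{equation}
This replaces Eq.~(36) of \cite{S12}, which rests on the estimate
$I\sim2/\varepsilon$. The two parts of the integrand of $I$ given there actually
contribute $4/\varepsilon$ and $-4/\varepsilon$, which cancel. The leading
correction on a sphere is of order $1/(a^2R)$ and is symmetric in the two media.

\section{Curvature expansion of the classical static result}

Put $A=(\Lambda_1+\Lambda_2)/2$, $B=(\Lambda_1-\Lambda_2)/2$ and $N=A+\delta B$.
Then $M=(\epsilon_1+\epsilon_2)N$, $\Lambda_1=N+(1-\delta)B$ and
$\Lambda_2=N-(1+\delta)B$. Consequently,
\begin{equation}\label{TAB}
T=\Lambda_1N^{-1}\Lambda_2=A-\delta B-(1-\delta^2)BN^{-1}B .
\end{equation}
For later use we allow complex $\delta$ outside the cuts $(-\infty,-1]$ and
$[1,\infty)$. The ratio of the coefficients in
$2N=(1+\delta)\Lambda_1+(1-\delta)\Lambda_2$ is then neither negative nor zero, so
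$N$ remains invertible.

We first find the general form of the expansion, and then fix its coefficients on
two special surfaces, as is done for heat kernels \cite{Gilkey}. Let $b$ be the
second fundamental form, taken positive when $\Omega_2$ is a ball. We need two
standard facts.
\begin{itemize}
\item $\Lambda_1$ and $\Lambda_2$ are classical pseudodifferential operators of
order one, with principal symbol $p=|{\bf p}|$. Their complete symbols are the
formal solutions of the Riccati equation obtained by factorizing the Laplacian in
the normal direction \cite{LU,Taylor,PS}.
\item The kernel of such an operator is smooth off the diagonal. The terms of
degree $1$, $0$, $-1$ in the symbol give, by Fourier transformation, homogeneous
kernels of degree $-3$, $-2$, $-1$. The rest of the symbol contributes
$O(|\ln d|)$, where $d$ is the geodesic distance \cite{Taylor}.
\end{itemize}
The Riccati recursion involves only derivatives of the metric of the parallel
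surfaces, products, and divisions by $p$. At the centre of geodesic normal
coordinates, the term of degree $1-j$ is therefore a universal polynomial in $b$
and its covariant derivatives. By dilation it has weight $j$, where $b$ and each
derivative have weight one. The formulas for composition and inversion of symbols
preserve this property. Since $N$ has principal symbol $p$, the property also
holds for $T$, with coefficients polynomial in $\delta$.

Let ${\bf e}$ be the unit tangent at $\bR$ to the short geodesic leading to
$\bR'$. We obtain
\begin{equation}\label{gen}
-2\pi d^3\,T(\bR,\bR')=1+c_1d+c_2d^2+O(d^3|\ln d|),
\end{equation}
uniformly on $\Gamma$ and on compact sets of $\delta$. Here $c_1$ is linear in
$b$, while $c_2$ is a quadratic form in $b$ plus a term linear in $\nabla b$.

By rotation invariance, $c_1$ and $c_2$ depend only on components in the tangent
frame $({\bf e},{\bf e}_\perp)$. The components of $b$ are
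\begin{equation}
k=b({\bf e},{\bf e}),\qquad k_\perp=b({\bf e}_\perp,{\bf e}_\perp),\qquad
\tau=b({\bf e},{\bf e}_\perp).
\end{equation}
Thus $k$ is the normal curvature, $\tau$ is the geodesic torsion, and
$H=(k+k_\perp)/2$ is the mean curvature. Reflection invariance excludes odd powers
of $\tau$. The term linear in the third-rank tensor $\nabla b$ changes sign when
the frame is reversed, whereas $k$, $k_\perp$ and $\tau$ do not.

Now evaluate all coefficients at the midpoint of the geodesic. This adds to $c_2$
one more term linear in $\nabla b$. Exchanging $\bR$ and $\bR'$ preserves the
midpoint and reverses the frame. Since the kernel is symmetric, the total
$\nabla b$ term must vanish. Finally, the geodesic is a space curve of curvature
$|k|$, so its chord satisfies
\begin{equation}\label{chord}
R^3=d^3\left[1-k^2d^2/8+O(d^3)\right].
\end{equation}
The expansion thus takes the form
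\begin{equation}\label{form}
\begin{split}
-2\pi R^3T={}&1+(a_1k+a_2k_\perp)R\\
&+(b_1k^2+b_2kk_\perp+b_3k_\perp^2+b_4\tau^2)R^2+O(R^3|\ln R|),
\end{split}
\end{equation}
with six constants which depend only on $\delta$.

As the constants are local, we may compute them on a part of $\Gamma$ which
coincides with a cylinder of unit radius. In the coordinates $(\vartheta,z)$ of
the cylinder the symbols do not depend on position, and so they are multiplied
and inverted like numbers. For a harmonic function
$U(r){\rm e}^{\ii(p_\vartheta\vartheta+p_zz)}$, the quantity $Z=rU'/U$ obeys
\begin{equation}
r\partial_rZ+Z^2=p^2,\qquad p^2=p_\vartheta^2+p_z^2r^2 .
\end{equation}
With $w=p_z^2r^2/p^2$ we have $r\partial_rp=pw$ and $r\partial_rw=2w(1-w)$.
Solving order by order,
\begin{equation}
Z=\pm p-\frac w2\pm\frac{4w-5w^2}{8p}+O(p^{-2}).
\end{equation}
At $r=1$, the upper sign gives the symbol of $\Lambda_2$ and the lower sign that
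of $-\Lambda_1$. By (\ref{TAB}), the symbol of $T$ is
\begin{equation}\label{symb}
p-\frac{\delta w}2+\frac{4w-5w^2-2(1-\delta^2)w^2}{8p}+O(p^{-2}).
\end{equation}

Let $\psi$ and $\varphi$ be the angles which ${\bf p}$ and ${\bf e}$ make with the
azimuthal direction. Then $w=\sin^2\psi$, $k=\cos^2\varphi$,
$k_\perp=\sin^2\varphi$ and $\tau^2=kk_\perp$. Away from the origin, the inverse
Fourier transforms we need are
\begin{equation}
p\mapsto-\frac1{2\pi d^3},\qquad 1\mapsto0,\qquad
\cos2\psi\mapsto-\frac{\cos2\varphi}{\pi d^2},\qquad
\frac{Q(\psi)}p\mapsto\frac{Q(\varphi+\pi/2)}{2\pi d},
\end{equation}
where $Q$ is any smooth function of period $\pi$. The last rule replaces $w$ by
$k$, so (\ref{symb}) gives
\begin{equation}
c_1=\frac\delta2(k-k_\perp),\qquad
c_2=\frac{-4k+5k^2}8+\frac{1-\delta^2}4k^2 .
\end{equation}
Passing from $d$ to $R$ by (\ref{chord}) subtracts $k^2/8$ from $c_2$. The first
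fraction then becomes $-k(1-k)/2=-kk_\perp/2$. The functions $\cos^4\varphi$,
$\cos^2\varphi\sin^2\varphi$ and $\sin^4\varphi$ are linearly independent, and
hence
\begin{equation}
a_1=-a_2=\frac\delta2,\qquad b_1=\frac{1-\delta^2}4,\qquad b_3=0,\qquad
b_2+b_4=-\frac12 .
\end{equation}
On the sphere, $k=k_\perp$ and $\tau=0$. Formula (\ref{sphexp}) confirms that
$a_1+a_2=0$ and gives $b_1+b_2+b_3=(1-\delta^2)/4$. Therefore $b_2=0$ and
$b_4=-1/2$.

We have shown that, on every smooth interface,
\begin{equation}\label{main}
\beta S_{\rm cl}(0;\bR,\bR')=\frac h{R^3}\left[1+\delta\,(k-H)R
+\Big(\frac{1-\delta^2}4k^2-\frac{\tau^2}2\Big)R^2+O(R^3|\ln R|)\right],
\end{equation}
where $k$, $\tau$ and $H$ are taken at the midpoint of the geodesic between the two
points. The formula also holds for conductors, $\delta=\pm1$. Indeed, by
(\ref{cond}), $T$ then differs from $A\mp B$ at most by a smooth kernel. For an
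interface dilated to size $L$, the remainder in the bracket is
$O((R/L)^3\ln(L/R))$.

Let $k_1$ and $k_2$ be the principal curvatures, and let $\varphi$ be measured
from the first principal direction. The $1/R^2$ term of (\ref{main}) is
\begin{equation}
\frac{h\,\delta\,(k_1-k_2)\cos2\varphi}{2R^2}.
\end{equation}
It is odd under the interchange of the media, as anticipated in \cite{S12}, but it
has zero angular mean and does not contain $H$. For $\epsilon_1\ne\epsilon_2$ it
vanishes identically if and only if every point is umbilic. The sphere is thus
the only closed interface without a first-order correction.

\section{Quantum time-dependent result for an interface of arbitrary shape}

We assume the usual properties of passive media \cite{LP,JS}. For
${\rm Im}\,\omega>0$, each $\epsilon_j(\omega)$ is analytic,
$\epsilon_j(-\omega^*)=\epsilon_j(\omega)^*$ and
${\rm Im}[\omega\epsilon_j(\omega)]>0$. Moreover, $\epsilon_j(\ii\xi)$ is
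non-increasing in $\xi>0$ and tends to 1.

In Rytov's theory \cite{LP}, the field correlations follow from the field
${\bf E}$ which an external polarization ${\bf P}$ creates,
\begin{equation}\label{maxwell}
\curl\curl{\bf E}=\frac{\omega^2}{c^2}(\epsilon{\bf E}+4\pi{\bf P}).
\end{equation}
We have $\rho[F]=-(4\pi)^{-1}\int{\bf E}\cdot\nabla F$. Up to a real constant, the
response function for $\rho[F]$ and $\rho[\tilde F]$ is therefore
$\chi(\omega)=(4\pi)^{-2}\int{\bf E}\cdot\nabla F$, where ${\bf E}$ solves
(\ref{maxwell}) with ${\bf P}=\nabla\tilde F$. By the fluctuation-dissipation
theorem, $\beta$ times their symmetrized correlation is
\begin{equation}\label{fdt}
{\cal F}_t[\chi]=\frac2\pi\int_0^\infty\frac{\dd\omega}\omega\,
C_t(\omega)\,{\rm Im}\,\chi(\omega+\ii0),
\end{equation}
with $C_t$ defined in (\ref{jlm}).

To solve (\ref{maxwell}), consider vector fields $\bW$ which are square integrable
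together with their curl. Put
\begin{equation}\label{ell}
\ell_f(\bW)=\oint_\Gamma f\,{\bf n}\cdot\curl\bW
=\int_{\Omega_2}\nabla F\cdot\curl\bW=-\int_{\Omega_1}\nabla F\cdot\curl\bW .
\end{equation}
Let $\bW_f$ be the field for which, for all $\bW$,
\begin{equation}\label{weak}
\int\Big[\frac{\curl\bW_f\cdot\curl\bW}{\epsilon(\omega)}
-\frac{\omega^2}{c^2}\bW_f\cdot\bW\Big]=\ell_f(\bW).
\end{equation}
For ${\rm Im}\,\omega>0$, the associated sesquilinear form divided by $\omega$ has
a negative definite imaginary part. By the Lax--Milgram lemma, $\bW_f$ exists, is
unique and is analytic in $\omega$. We define the symmetric operator $X(\omega)$ by
\begin{equation}\label{Xw}
(f,X(\omega)\tilde f)=\ell_f(\bW_{\tilde f}).
\end{equation}
Taking $\bW=\bW_f^*$ in (\ref{weak}) shows that
\begin{equation}\label{herg}
{\rm Im}\,[\omega\,(f,X(\omega)f)]\ge0 .
\end{equation}

The solution of (\ref{maxwell}) with ${\bf P}=\nabla\tilde F$ is
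\begin{equation}\label{E}
{\bf E}=-\frac{4\pi}{\epsilon}\left(\nabla\tilde F+\gamma\curl\bW_{\tilde f}\right),
\end{equation}
with $\epsilon$ and $\gamma$ taken at the frequency $\omega$. To verify this, note
that (\ref{ell}) gives
$\int\epsilon^{-1}\nabla F\cdot\curl\bW=-\gamma\,\ell_f(\bW)$. Together with
(\ref{weak}), this implies
$\curl{\bf E}=-4\pi\gamma(\omega/c)^2\bW_{\tilde f}$, and one more curl gives
(\ref{maxwell}). The same identity, applied to (\ref{E}), yields
\begin{equation}
\chi(\omega)=-\frac1{4\pi}\int\frac{\nabla F\cdot\nabla\tilde F}{\epsilon(\omega)}
+\frac{\gamma(\omega)^2}{4\pi}(f,X(\omega)\tilde f).
\end{equation}
The bulk term again drops out for disjoint supports. For $\bR\ne\bR'$, in the
sense of distributions, the quantum retarded correlation is thus
\begin{equation}\label{quantum}
\beta S^{\rm(r)}_{\rm qu}(t;\bR,\bR')
=\frac1{2\pi^2}\int_0^\infty\frac{\dd\omega}\omega\,C_t(\omega)\,
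{\rm Im}\left[\gamma(\omega)^2X(\omega+\ii0;\bR,\bR')\right].
\end{equation}

On the imaginary axis, (\ref{weak}) is the Euler equation of the problem
\begin{equation}\label{var}
(f,X(\ii\xi)f)=\sup_{\bW}\left\{2\ell_f(\bW)
-\int\Big[\frac{|\curl\bW|^2}{\epsilon(\ii\xi)}+\frac{\xi^2}{c^2}|\bW|^2\Big]\right\}.
\end{equation}
If the last term is omitted, the supremum runs over all square integrable
divergence-free fields ${\bf D}$, among which the curls are dense. It is attained
at ${\bf D}=\epsilon\nabla v$, where $v$ solves (\ref{trans}) with $\gamma\tilde f$
replaced by $f$. By (\ref{X}), its value is then the static form $(f,Xf)$.
In particular, the non-retarded $X(\omega)$ is the operator (\ref{X}) with the
dielectric functions $\epsilon_j(\omega)$.

The sphere can be solved explicitly. Take $f=Y_{lm}/a$, with $Y_{lm}$ a real
normalized spherical harmonic and $l\ge1$. By rotation and reflection symmetry,
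only the fields $\bW=U(r)\,\hat{\bf r}\times\nabla Y_{lm}$ contribute to
(\ref{var}). For them, the expression in braces is
\begin{equation}
-l(l+1)\left\{\frac{2U(a)}a+\int_0^\infty\dd r
\Big[\frac{U'^2+l(l+1)U^2/r^2}{\epsilon}+\frac{\xi^2}{c^2}U^2\Big]\right\}.
\end{equation}
At fixed $U(a)$, the optimal $U$ is a Riccati--Bessel function in each medium, and
the integral equals $U(a)^2[U'/(\epsilon U)]_{r=a+0}^{r=a-0}$. We optimize over
$U(a)$ and continue analytically in the frequency. This gives the eigenvalues
$X_0=0$ and
\begin{equation}\label{mie}
X_l(\omega)=\frac{l(l+1)}a\left[\frac{x_2\psi_l'(x_2)}{\epsilon_2(\omega)\psi_l(x_2)}
-\frac{x_1\zeta_l'(x_1)}{\epsilon_1(\omega)\zeta_l(x_1)}\right]^{-1},\qquad
x_j=\frac{\omega a}c\sqrt{\epsilon_j(\omega)} .
\end{equation}
Here $\psi_l(x)=xj_l(x)$, $\zeta_l(x)=xh_l^{(1)}(x)$ and ${\rm Im}\,x_j>0$. The
bracket is the familiar denominator of the electric Mie coefficients \cite{BH}.
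The exact quantum retarded correlation on a sphere is (\ref{quantum}) with the
kernel $\sum_l(2l+1)X_l(\omega)P_l(\cos\theta)/(4\pi a^2)$.

Another special case is a non-retarded jellium of arbitrary shape in vacuum, with
$\epsilon_1=1$ and $\epsilon_2=1-\omega_p^2/\omega^2$. The response is
$\chi=-2\pi hT$, where now $\delta=(\omega^2/\omega_s^2-1)^{-1}$. Writing
$r_{\omega_0}(\omega)=\omega_0^2/(\omega_0^2-\omega^2)$, we find
\begin{equation}\label{pf}
-8\pi^2h=2r_{\omega_s}-r_{\omega_p},\qquad
-8\pi^2h\,\delta=\omega_s\frac{\partial r_{\omega_s}}{\partial\omega_s}-r_{\omega_p}.
\end{equation}
The parameter $\delta$ lies on its cuts only for $\omega\in[-\omega_p,\omega_p]$,
so $\chi$ is analytic outside this segment. It is also analytic at $\omega=0$,
where $\delta=-1$. Indeed, the zero eigenvalue of $\Lambda_2$ is simple and
isolated, so $N^{-1}$ has a simple pole, which the factor $1-\delta^2$ in
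(\ref{TAB}) removes. Hence
\begin{equation}
{\cal F}_t[\chi]=\chi(0)-\frac1{2\pi\ii}\oint\frac{\dd\omega}\omega\,C_t(\omega)\chi(\omega),
\end{equation}
where the contour encircles the segment counterclockwise and leaves the poles of
$C_t$ outside. The expansion (\ref{main}) holds at $\omega=0$ and uniformly on the
contour, so it can be integrated term by term. Since
${\cal F}_t[r_{\omega_0}]=C_t(\omega_0)$, the relations (\ref{pf}) give, at fixed
$t$,
\begin{equation}\label{jell}
\begin{split}
\beta S_{\rm qu}^{\rm(nr)}(t)=-\frac1{8\pi^2R^3}\Big\{&2C_t(\omega_s)-C_t(\omega_p)\\
&+\big[\omega_sC_t'(\omega_s)-C_t(\omega_p)\big](k-H)R+O(R^2)\Big\}.
\end{split}
\end{equation}
The leading term is (\ref{jlm}). The correction contains
$\omega_st\sin\omega_st$, whose amplitude grows linearly in time. It becomes
comparable with the leading term when $\omega_st\,|k_1-k_2|R$ is of order one.

\section{Quantum retarded result for a large interface}

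We now regard $\Gamma$ as dimensionless, dilate it to $L\Gamma$ and let
$L\to\infty$, keeping the media and the temperature fixed. We assume in addition
that $1/\epsilon_j(\omega)-1$ is smooth up to the real axis and that, together
with its derivatives, it is $O(|\omega|^{-2})$. This covers the vacuum and any
finite sum of damped Lorentz and Drude terms. It excludes the undamped jellium.

Fix a smooth real $f$ on $\Gamma$ and put $f_L(\bR)=f(\bR/L)$. Rescaling
(\ref{var}), we obtain $(f_L,X(\ii\kappa c/L)f_L)=L\,y_L(\kappa)$, where
\begin{equation}\label{yL}
y_L(\kappa)=\sup_{\bW}\left\{2\ell_f(\bW)
-\int\Big[\frac{|\curl\bW|^2}{\epsilon(\ii\kappa c/L)}+\kappa^2|\bW|^2\Big]\right\}
\end{equation}
refers to the fixed surface $\Gamma$. The expression in braces does not decrease
when $L$ increases or $\kappa$ decreases, and such monotone limits commute with the
supremum. As $L\to\infty$, therefore, $y_L(\kappa)$ increases to the function
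$y(\kappa)$ given by (\ref{yL}) with the static values of $1/\epsilon$. For the
same reason,
\begin{equation}\label{mass}
y_L(0+)=y(0+)=(f,Xf),
\end{equation}
where $X$ is the static operator of section 2 for $\Gamma$.

We also need that $y(\kappa)\to0$ as $\kappa\to\infty$. Let medium $j$ be
non-conducting. For any $\eta>0$, choose a smooth field ${\bf V}$ with compact
support in $\Omega_j$ which differs from $\nabla F$ by less than $\eta$ in
$L^2(\Omega_j)$. By (\ref{ell}),
\begin{equation}
|\ell_f(\bW)|\le\eta\,\|\curl\bW\|_{L^2(\Omega_j)}+\|\curl{\bf V}\|\,\|\bW\| .
\end{equation}
Hence $y(\kappa)\le\epsilon_j\eta^2+\|\curl{\bf V}\|^2/\kappa^2$, which proves
the claim.

The inequality (\ref{herg}), the reality condition and the limits at $\kappa=0$
and $\kappa=\infty$ give the Herglotz representation
\begin{equation}\label{stj}
\frac1L(f_L,X(\omega)f_L)=\int_0^\infty\mu_L(\dd x)\,r_{xc/L}(\omega),\qquad
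y_L(\kappa)=\int_0^\infty\frac{x^2\,\mu_L(\dd x)}{x^2+\kappa^2},
\end{equation}
where $\mu_L$ is a positive measure of total mass $(f,Xf)$. No mass escapes to
infinity as $L\to\infty$, because
\begin{equation}\label{tight}
\mu_L([\kappa,\infty))\le2y_L(\kappa)\le2y(\kappa).
\end{equation}
Every weak limit $\mu$ of the $\mu_L$ therefore has the mass (\ref{mass}) and
satisfies
\begin{equation}\label{mu}
y(\kappa)=\int_0^\infty\frac{x^2\,\mu(\dd x)}{x^2+\kappa^2}.
\end{equation}
These conditions determine $\mu$ uniquely. Thus $\mu_L\to\mu$ weakly, and the
cosine transforms converge uniformly on bounded intervals.

It remains to treat the quantum factor in $C_t$ and the dispersion of
$m(\omega)=\gamma(\omega)^2$. For a single frequency $\omega_0>0$, formula
(\ref{fdt}) gives
\begin{equation}\label{single}
{\cal F}_t[m\,r_{\omega_0}]=C_t(\omega_0)\,{\rm Re}\,m(\omega_0)
+\frac1\pi\,{\rm P}\!\int_{-\infty}^\infty\dd\omega\,\Phi_t(\omega)\,r_{\omega_0}(\omega),
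\end{equation}
where $\Phi_t(\omega)=C_t(\omega)\,{\rm Im}\,m(\omega)/\omega=\Phi_0(\omega)\cos\omega t$
is even. By our assumption, $C_0\,{\rm Re}\,m$ is smooth and bounded. So the first
term is $m(0)\cos\omega_0t+O(\min\{\omega_0,1\})$, in a fixed unit of frequency.

The principal value in (\ref{single}) can be written in two ways,
\begin{equation}\label{two}
\omega_0\,{\rm P}\!\int\frac{\Phi_t(\omega)\,\dd\omega}{\omega_0-\omega}
=\int\Phi_t(\omega)\,\dd\omega
+\frac1{\omega_0}\,{\rm P}\!\int\frac{\omega^2\Phi_t(\omega)\,\dd\omega}{\omega_0-\omega}.
\end{equation}
The function $\Phi_0$ is smooth, and $\Phi_0$ and $\Phi_0'$ are $O(\omega^{-4})$.
Hence $\Phi_0$ and $\omega^2\Phi_0$ are square integrable together with their
first derivatives, so their Fourier transforms are integrable. A Hilbert transform
is bounded by a constant times the $L^1$ norm of the Fourier transform, and
multiplication by $\cos\omega t$ does not increase that norm. The left side of
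(\ref{two}) is therefore $O(\omega_0)$, and the right side is $O(1)$ for
$\omega_0\ge1$, both uniformly in $t$. Altogether,
\begin{equation}
\left|{\cal F}_t[m\,r_{\omega_0}]-\gamma(0)^2\cos\omega_0t\right|
\le{\rm const}\times\min\{\omega_0,1\},
\end{equation}
with a constant independent of $t$ and $\omega_0$.

We put $\omega_0=xc/L$ and $t=sL/c$, and integrate with respect to $\mu_L$. The
error is at most a constant times $\int\mu_L(\dd x)\min\{xc/L,1\}$, which tends to
zero by (\ref{tight}). Define the symmetric operator ${\cal S}(s)$ by
\begin{equation}\label{calS}
(f,{\cal S}(s)f)=\frac{\gamma(0)^2}{4\pi}\int_0^\infty\mu(\dd x)\cos xs .
\end{equation}
Applying the preceding estimates to $f+\tilde f$ and $f-\tilde f$, we arrive at the
following result. For smooth $f$ and $\tilde f$ with disjoint supports, and
uniformly for $s$ in bounded intervals,
\begin{equation}\label{limit}
\lim_{L\to\infty}L^3\oint_\Gamma\oint_\Gamma f(\bR)\tilde f(\bR')\,
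\beta S^{\rm(r)}_{\rm qu}(sL/c;L\bR,L\bR')=(f,{\cal S}(s)\tilde f).
\end{equation}
The limit depends only on the shape and on the two static dielectric constants.
By (\ref{mass}),
\begin{equation}\label{S0}
{\cal S}(0)=\frac{\gamma(0)^2}{4\pi}X ,
\end{equation}
which is the classical static correlation (\ref{static}).

Equations (\ref{limit}) and (\ref{S0}) answer the question raised in \cite{S12},
for the sphere and for every other smooth shape. At any fixed time, and more
generally for $t=o(L/c)$, the quantum retarded correlation on a large interface
has the classical static form. This remains true at distances comparable with
$L$, provided that $h/R^3$ is replaced by the full expression (\ref{static}). For
the sphere, that expression is (\ref{sphere}). The plane law (\ref{flatret}) is
then recovered for $R/L\to0$, by (\ref{main}).

The independence of time is lost for $t\sim L/c$, as the sphere shows. Take
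$L=a$ and let medium 1 be non-conducting. For a normalized harmonic of degree
$l\ge1$, the measure $\mu$ has the density $2\,{\rm Im}(aX_l)/(\pi x)$. Here
$aX_l$ is given by (\ref{mie}) with the static constants and $x=\omega a/c$; the
first fraction is absent if medium 2 is a conductor. There are no real poles,
since the Wronskian relation gives
${\rm Im}(\zeta_l'/\zeta_l)=|\zeta_l|^{-2}\ne0$ for real $x\ne0$. By the
Riemann--Lebesgue lemma, each eigenvalue ${\cal S}_l(s)$ tends to zero as
$s\to\infty$. As $|{\cal S}_l(s)|\le{\cal S}_l(0)=O(l)$, the right side of
(\ref{limit}) tends to zero too. The static kernel (\ref{sphere}), on the other
hand, is strictly negative for $\epsilon_1\ne\epsilon_2$.

For a conducting ball in vacuum, the scaling function contains no material
parameter:
\begin{equation}
{\cal S}(s;\theta)=\sum_{l=1}^\infty\frac{2l+1}{4\pi}{\cal S}_l(s)P_l(\cos\theta),\qquad
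{\cal S}_l(s)=\frac{l(l+1)}{2\pi^2}\int_0^\infty\frac{\cos xs\,\dd x}{x^2|\zeta_l'(x)|^2}.
\end{equation}
For the dipole, $x^2|\zeta_1'(x)|^2=(x^4-x^2+1)/x^2$, and the residue theorem gives
\begin{equation}
{\cal S}_1(s)=\frac{{\rm e}^{-|s|/2}}{2\pi}
\left(\cos\frac{\sqrt3\,s}2-\frac1{\sqrt3}\sin\frac{\sqrt3\,|s|}2\right),\qquad
s=\frac{ct}a .
\end{equation}
The value ${\cal S}_1(0)=1/(2\pi)$ agrees with (\ref{cond}) and (\ref{S0}). The
relaxation is due to radiation alone, since the conductivity has dropped out.

The limit (\ref{limit}) has been proved for correlations smeared over patches
whose size is a fixed fraction of $L$; we have not established a pointwise
version. Interfaces with edges or tips, to which the expansion (\ref{main}) does
not apply, are also left open.

\end{document}
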